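\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\erfc}{{\rm erfc}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\head}[1]{\bigskip\noindent\underline{\it #1}~:~}
\begin{document}

\begin{center}
{\Large \bf Mass Range of Vector-Boson Dark Matter\\
in the Neutral SU(2) Gauge Model\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $SU(2)_N$ extension of the standard model contains a stable gauge boson $X_1$, whose relic abundance has been taken to require a mass below about 1 TeV. We show that the same model, with the same fields and gauge coupling, gives the observed abundance for every mass from 6 to 33 TeV, through resonant exchange of the scalars which break $SU(2)_N$. We also derive the limit which replaces the old one. Analyticity bounds the velocity integral of the resonant cross section by the gauge coupling alone, whatever the number, masses, mixings, and widths of the scalars. In the absence of coannihilation and of singlets lighter than $X_1$, it gives $m_X<60$ TeV, four times below the $s$-wave unitarity limit. For a given pattern of symmetry breaking, our explicit solutions come within a factor of 1.6 of the bound.
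\end{abstract}

\head{Introduction}
Diaz-Cruz and Ma~\cite{dm} observed that the neutral $SU(2)_N$ subgroup~\cite{lr} of $E_6$ supplies a non-Abelian vector boson $X_1$ which may be the dark matter. From its annihilation by $t$-channel exchange they obtained $m_X<1.03$ TeV, and concluded that the associated $Z'$ should be seen at the Large Hadron Collider (LHC). Adding a contact diagram changed this limit to 1.28 TeV~\cite{bdmw}. A later scan~\cite{bbpc}, with exotic masses up to 2 TeV, included exchange of the 125 GeV Higgs boson and coannihilation with $X_2$. In the related trinification model the limit found is 900 GeV~\cite{bjt}. Meanwhile, the LHC has excluded the benchmark $Z'$ bosons of $E_6$ up to about 5 TeV~\cite{lhc}.

These analyses leave out annihilation through a singlet scalar of mass near $2m_X$, although the model necessarily contains singlet scalars at the scale $m_X$. A resonance is a well-known exception to simple relic estimates~\cite{gs,gg}, and has been used for hidden-sector vector bosons~\cite{hidden,dg}. Once it is allowed, the only general limit left is that of unitarity~\cite{gk}. It has been argued that resonances cannot reach that limit, because they saturate it over too narrow a range of velocities~\cite{bp}.

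In this paper we turn that expectation into an inequality which holds for any set of scalar resonances. It is an analog of the Bode--Fano limit on the bandwidth of a matched electrical load~\cite{bf}, which to our knowledge has not been applied to freeze-out. We will use it to bound $m_X$, and then construct Higgs potentials which come close to the bound. All calculations are analytic.

\head{Model}
We use the fields of Ref.~\cite{dm}. Under $SU(3)_C\times SU(2)_L\times U(1)_Y\times SU(2)_N$, each of the three families consists of
\begin{eqnarray}
&&(u,d)\sim(3,2,1/6;1),\quad u^c\sim(3^*,1,-2/3;1),\quad e^c\sim(1,1,1;1),\nonumber\\
&&(h^c,d^c)\sim(3^*,1,1/3;2),\quad h\sim(3,1,-1/3;1),\quad (\nu^c,n^c)\sim(1,1,0;2),\nonumber\\
&&\begin{pmatrix}N&\nu\\E&e\end{pmatrix}\sim(1,2,-1/2;2),\quad (E^c,N^c)\sim(1,2,1/2;1).
\end{eqnarray}
The scalars are
\begin{equation}
(\phi_1,\phi_2)\sim(1,2,-1/2;2),\quad \eta\sim(1,2,1/2;1),\quad \chi\sim(1,1,0;2),\quad \xi\sim(1,1,0;3).
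\end{equation}
A softly broken global $U(1)$ symmetry $S$ leaves an exact $R$ parity. The odd particles include $X_{1,2}$, $h$, $E$, $N$, $n^c$, and $\phi_2$, whereas $Z'=X_3$ is even. ``Singlet'' will always refer to the standard-model gauge group. As in Refs.~\cite{dm,bdmw}, numerical results are for $g_N^2=0.4$.

Our assumptions are the following.
\begin{itemize}
\item[(i)] The abundance is set by $X_1X_1$ annihilation, in kinetic equilibrium, in the standard radiation era. There is no coannihilation.
\item[(ii)] No singlet scalar or $\nu^c$ is lighter than $X_1$. The final states are then quarks, leptons, and Higgs doublets, as in Refs.~\cite{dm,bdmw}, and there is no long-range force between two $X_1$.
\item[(iii)] We work to leading order in the dimensionless couplings, in the velocity, and in the ratio of the electroweak scale to $m_X$, with the $s$-channel propagators resummed.
\end{itemize}
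Otherwise the Higgs potential is arbitrary.

\head{Gauge boson masses and couplings}
Let $u_2$ be the vacuum expectation value of $\chi$, and $u_{3,5}$ those of $\xi$. With $w_0^2=2u_2^2$ and $u_\pm=u_3\pm u_5$, the masses are~\cite{dm}
\begin{equation}
m_X^2=g_N^2\left(\frac{w_0^2}{4}+u_-^2\right),\quad
m_{X_2}^2=g_N^2\left(\frac{w_0^2}{4}+u_+^2\right),\quad
m_{Z'}^2=m_X^2+g_N^2u_+^2 .
\label{masses}
\end{equation}
Collect the real, canonically normalized scalars in a vector $\varphi$. The mass of $X_1$ comes from $\frac12g_N^2X_1^2\,\varphi^TT_{1N}^2\varphi$. The same term gives the vertex of two $X_1$ with one scalar, which is $g_{\mu\nu}$ times
\begin{equation}
2g_N^2T_{1N}^2\langle\varphi\rangle=2g_Nq\,m_X\,n,\qquad
q^2=\frac{w_0^2/16+u_-^2}{w_0^2/4+u_-^2},
\label{vertex}
\end{equation}
where $n$ is a unit vector. The potential decides how this coupling is shared among the mass eigenstates, but its total strength is fixed, as in the usual Higgs sum rules~\cite{ghw}. Since the nonzero eigenvalues of $T_{1N}^2$ are $1/4$ and 1, we always have $1/2\le q\le1$.

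\head{$X_1X_1$ annihilation}
We split the amplitude into an $s$-channel part and a regular part. The regular cross section into fermions is~\cite{dm}
\begin{equation}
\sigma v_{rel}=\frac{g_N^4m_X^2}{72\pi}\left[\sum_h\frac{3}{(m_h^2+m_X^2)^2}+\sum_E\frac{2}{(m_E^2+m_X^2)^2}\right]\le\frac{15g_N^4}{288\pi m_X^2}.
\end{equation}
For two real components $i,j$ of the even doublets, with momenta $\pm\vec k$, the contact and $\phi_2$-exchange diagrams give
\begin{equation}
{\cal M}_{ij}=g_N^2(T_{1N}^2)_{ij}\left[-2\,\vec e\cdot\vec e\,'+\frac{8(\vec k\cdot\vec e)(\vec k\cdot\vec e\,')}{m_{\phi_2}^2-m_X^2+E_iE_j+k^2}\right],
\label{doublet}
\end{equation}
where $\vec e,\vec e\,'$ are the polarizations. The denominator is at least $2k^2$. The bracket is therefore a $3\times3$ matrix with eigenvalues between $-2$ and 2, and its spin-averaged square is at most $12/9$. Also $\sum_{ij}(T_{1N}^2)_{ij}^2=1/4$, and flux, phase space, and the symmetry factor give at most $1/(64\pi m_X^2)$. The doublets thus contribute at most $g_N^4/(192\pi m_X^2)$, and in total
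\begin{equation}
\sigma_{reg}v_{rel}\le\frac{33g_N^4}{576\pi m_X^2}.
\label{reg}
\end{equation}
Note that the two terms of Eq.~(\ref{doublet}) interfere destructively. Equation (34) of the preprint of Ref.~\cite{bdmw} has the opposite sign, which leads to 41 in place of 33. With Eq.~(\ref{reg}), the limit obtained there would be 1.15 TeV.

Consider now the $s$ channel. Let $\beta=v_{rel}/2$ and $\epsilon=s/4m_X^2-1\simeq\beta^2$. Let $M^2$ be the mass-squared matrix of the even singlet scalars, and $\Gamma\ge0$ the absorptive part of their self-energy matrix from all states other than $X_1X_1$. The scalar sector enters only through
\begin{equation}
D(\epsilon)=4m_X^2\;n^T(M^2-i\Gamma-s)^{-1}n .
\label{D}
\end{equation}
The $X_1X_1$ cut varies rapidly near threshold and must be kept separately~\cite{dg}. By Eq.~(\ref{vertex}), its absorptive part is
\begin{equation}
\frac12\cdot\frac{\beta}{16\pi}\cdot3\,(2g_Nqm_X)^2\,nn^T=4m_X^2\,a\beta\,nn^T,\qquad a=\frac{3g_N^2q^2}{32\pi}.
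\end{equation}
Resumming it divides the amplitude by $1-ia\beta D$. The spin-averaged square of the vertex is $(2g_Nqm_X)^2/3$, the sum over final states gives $\im D/(2m_X^2)$, and the flux factor is $4m_X^2v_{rel}$. Hence
\begin{equation}
\sigma_sv_{rel}=\frac{g_N^2q^2}{6m_X^2}\,\frac{\im D}{|1-ia\beta D|^2}=\frac{4\pi}{9m_X^2\beta}\,A(\beta),
\label{sigs}
\end{equation}
where
\begin{equation}
A=1-|{\cal S}|^2,\qquad {\cal S}(\beta)=\frac{1+ia\beta D(\beta^2)}{1-ia\beta D(\beta^2)} .
\label{S}
\end{equation}
Thus $A$ is the absorption probability of the spin-zero $s$ wave, and unitarity is the statement $A\le1$.

The same rescattering multiplies the spin-zero part of the regular amplitude by $(1+{\cal S})/2$, whose modulus is at most 1. Whatever the interference, the triangle inequality gives
\begin{equation}
\sqrt{\sigma}\le\sqrt{\sigma_s}+\sqrt{\sigma_{reg}} .
\label{tri}
\end{equation}

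\head{Bound from analyticity}
Suppose first that $\Gamma$ is strictly positive. By Eq.~(\ref{D}), $D$ is then a rational function which is finite and has $\im D>0$ for $\im\epsilon\ge0$, and $D=-1/\epsilon+O(\epsilon^{-2})$ at infinity. In the closed first quadrant of the complex $\beta$ plane, the function ${\cal S}$ defined by Eq.~(\ref{S}) has three properties.
\begin{itemize}
\item[(a)] It has no pole, because the phase of $i\beta D$ lies strictly between $\pi/2$ and $2\pi$.
\item[(b)] For $\beta=it$ with $t>0$, we have $\im{\cal S}=-2at\,\im D/|1+atD|^2<0$. Hence $-\pi<\arg{\cal S}<0$ there.
\item[(c)] At large $\beta$, $\ln{\cal S}=-2ia/\beta+O(\beta^{-2})$.
\end{itemize}
Let $\beta_j$ be the zeros of ${\cal S}$ inside the quadrant, and define
\begin{equation}
B(\beta)=\prod_j\frac{(\beta-\beta_j)(\beta+\beta_j^*)}{(\beta-\beta_j^*)(\beta+\beta_j)} .
\end{equation}
This has unit modulus on the real axis, is positive on the imaginary axis, and obeys $\ln B\simeq-4i\sum_j\im\beta_j/\beta$ at infinity.

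The function $\ln({\cal S}/B)$ is analytic inside the quadrant, so its integral around the boundary vanishes. (Real zeros of ${\cal S}$ give only integrable logarithms.) The arc at infinity contributes $\pi a-2\pi\sum_j\im\beta_j$. Taking the real part,
\begin{equation}
\int_0^\infty d\beta\,\ln\frac1{|{\cal S}|}=\pi a-2\pi\sum_j\im\beta_j+\int_0^\infty dt\,\arg{\cal S}(it).
\end{equation}
Neither of the last two terms is positive. We conclude that
\begin{equation}
\boxed{\;\int_0^\infty d\beta\,\ln\frac{1}{1-A(\beta)}\;\le\;2\pi a=\frac{3}{16}\,g_N^2q^2\;}
\label{bode}
\end{equation}
No scalar mass, mixing angle, or width appears on the right. Absorption close to the unitarity limit is possible only over a range of velocities of order $g_N^2q^2$.

The integrand is nonnegative, so by Fatou's lemma Eq.~(\ref{bode}) survives pointwise limits of $D$. It therefore holds for $\Gamma\ge0$. It also holds for any K\"all\'en--Lehmann propagator $D=\int d\rho(\epsilon')/(\epsilon'-\epsilon-i0)$ of unit weight, which is reached by taking limits of finite sums of damped poles. Energy-dependent widths are thus covered. Large $\beta$ enters only as a property of the function in Eq.~(\ref{S}); the physical cross section will be needed only at small $\beta$.

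\head{$X_1$ as dark-matter candidate}
Let $x=m_X/T$. Let $y$ be the ratio of number density to entropy density, in units of the value $4.37\times10^{-10}~{\rm GeV}/m_X$ which gives $\Omega h^2=0.120$~\cite{planck}. The Boltzmann equation~\cite{gg} becomes
\begin{equation}
\frac{d}{dx}\frac1y=\Lambda^2\,\frac{\langle\sigma v_{rel}\rangle}{x^2}\left(1-\frac{y_{eq}^2}{y^2}\right),\qquad
\Lambda^2=\sqrt{\frac{\pi g_*}{45}}\,M_{Pl}\,(4.37\times10^{-10}~{\rm GeV}).
\label{boltz}
\end{equation}
With at most two light Higgs doublets, $g_*\le110.75$ and $\Lambda<122$ TeV. Since $y_{eq}$ decreases, a solution starting in equilibrium has $y\ge y_{eq}$ and also decreases.

The thermal average is $\langle\sigma v_{rel}\rangle=4\pi^{-1/2}x^{3/2}\int d\beta\,\beta^2e^{-x\beta^2}\sigma v_{rel}$. Exchanging the order of integration,
\begin{equation}
J(x)\equiv\int_x^\infty\frac{dx'}{x'^2}\langle\sigma v_{rel}\rangle=4\int_0^\infty d\beta\,\beta\,\sigma v_{rel}\,\erfc(\beta\sqrt x).
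\label{J}
\end{equation}
We integrate Eq.~(\ref{boltz}) from $x=25$, where $y_{eq}>m_X/(65~{\rm GeV})$. Any starting point gives a valid inequality, so no freeze-out temperature is being assumed. The requirement $y(\infty)\le1$ implies
\begin{equation}
1\le\frac{65~{\rm GeV}}{m_X}+\Lambda^2J(25),\qquad\mbox{hence}\qquad m_X\le65~{\rm GeV}+\Lambda\sqrt{m_X^2J(25)} .
\end{equation}
By Eq.~(\ref{tri}) and Minkowski's inequality, $\sqrt J\le\sqrt{J_s}+\sqrt{J_{reg}}$. By Eq.~(\ref{reg}), the regular term contributes at most 1.32 TeV. Using Eq.~(\ref{sigs}) for the other,
\begin{equation}
m_X<1.4~{\rm TeV}+289~{\rm TeV}\,\sqrt I,\qquad I=\int_0^\infty d\beta\,A(\beta)\,\erfc(5\beta).
\label{mI}
\end{equation}
Unitarity alone, with $A=1$ in all six $s$-wave spin states, would replace $I$ by $6/(5\sqrt\pi)$ and give about 240 TeV. For the spin-zero state alone it would give about 100 TeV.

We now impose Eq.~(\ref{bode}). Write $F=\erfc(5\beta)$, choose any $z>0$, and set $\mu=\erfc\,z$. Maximizing over $A$ at each $\beta$,
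\begin{equation}
AF+\mu\ln(1-A)\le\left[F-\mu-\mu\ln(F/\mu)\right]\theta(F-\mu).
\end{equation}
The right side increases with $F$. Since $F$ is convex, we may replace it by its chord between $\beta=0$ and $z/5$. Integrating and using Eq.~(\ref{bode}),
\begin{equation}
I\le\frac{3}{16}g_N^2q^2\mu+\frac z5\left[\frac{1+\mu}{2}+\frac{\mu\ln\mu}{1-\mu}\right].
\label{Ibound}
\end{equation}
This gives the following limits.
\begin{center}
\begin{tabular}{c|cccc}
$q^2$&$z$&$\mu$&bound on $I$&bound on $m_X$\\ \hline
$1/4$&0.35&0.6206&0.0138&35.4 TeV\\
$5/8$&0.50&0.4795&0.0288&50.5 TeV\\
$1$&0.65&0.3580&0.0407&59.7 TeV
\end{tabular}
\end{center}
Since $q\le1$, the last row applies to every vacuum. Under (i) to (iii), the model predicts
\begin{equation}
m_X<60~{\rm TeV}.
\label{main}
\end{equation}

A heavy $X_1$ also locates a scalar. From $A\le4a\beta\,\im D$ we obtain
\begin{equation}
m_X<1.4~{\rm TeV}+125~{\rm TeV}\,g_Nq\sqrt W,\qquad W=\frac1\pi\int_0^\infty d\epsilon\;\im D\;\erfc(5\sqrt\epsilon)\le1 .
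\label{W}
\end{equation}
The earlier limits correspond to $W=0$. In contrast, $m_X>10$ TeV requires $W>0.0118>\erfc(1.8)$. If the singlet scalars are narrow, one of them must then have a mass between $2m_X$ and about $2.13\,m_X$.

\head{Solutions with heavy $X_1$}
We now show that such masses do occur. Write $\vec\xi=(\vec P+i\vec Q)/\sqrt2$ with $\vec P,\vec Q$ real, and $w^2=2\chi^\dagger\chi$. Define two orthonormal vectors by $w^2(\vec f_1+i\vec f_2)=2\chi^Ti\sigma_2\vec\sigma\chi$. With $\Delta_w=w^2-w_0^2$, $\Delta_P=P^2-u_+^2$, and $\Delta_Q=Q^2-u_-^2$, we add to the usual potential of $\eta$ the terms
\begin{eqnarray}
V&=&\frac{\lambda_1}{4}\Delta_w^2+\frac{\lambda_2}{4}\left[\Delta_P^2+\Delta_Q^2+2(\vec P\cdot\vec Q)^2\right]
+\frac{\lambda_3}{2}w^2\left[|\vec P-u_+\vec f_1|^2+|\vec Q-u_-\vec f_2|^2\right]\nonumber\\
&&+\,\frac{\lambda_4}{4}(\Delta_w-\Delta_P-\Delta_Q)^2+\frac\kappa2\Delta_w\,\eta^\dagger\eta .
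\end{eqnarray}
This is a gauge-invariant polynomial which conserves $R$, and its quartic terms conserve $S$. Its singlet part is a sum of squares, so the vacuum of Eq.~(\ref{masses}) is its global minimum.

We take the bidoublet heavy, with a small induced $\langle\phi_1^0\rangle$, so that $\eta$ is the standard Higgs doublet. The exotic fermions are given mass $1.3\,m_X$. Their Boltzmann factor relative to $X_1$ is then below $3\times10^{-5}$ for $x\ge36$, which is the range used below.

In the radial directions $(w,P,Q)$,
\begin{equation}
M^2={\rm diag}\left(2\lambda_1w_0^2,\;2\lambda_2u_+^2+\lambda_3w_0^2,\;2\lambda_2u_-^2+\lambda_3w_0^2\right)+2\lambda_4\,\ell\ell^T,
\end{equation}
where $\ell=(w_0,-u_+,-u_-)$, and $n\propto(w_0/4,0,u_-)$. Consider two cases, both with $u_+^2=10m_X^2$.
\begin{center}
\begin{tabular}{l|cc}
&Case A&Case B\\ \hline
$(w_0^2,\;u_-^2)/m_X^2$&$(10,\;0)$&$(5,\;5/4)$\\
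$q^2$&$1/4$&$5/8$\\
$(\lambda_1,\lambda_2,\lambda_3,\lambda_4)/(1+\epsilon_R)$&$(0.2,0.2,0.2,0)$&$(0.4,0.4,0.6,0.2)$\\
$\kappa$&0.105&0.297\\
Yukawa couplings of $h,E$&0.58&0.82\\
$n$&$(1,0,0)$&$(1,0,2)/\sqrt5$\\
eigenvalues of $M^2/[m_X^2(1+\epsilon_R)]$&$4,\;2,\;6$&$4,\;5.45,\;16.05$
\end{tabular}
\end{center}
In both cases $n$ is the eigenvector with eigenvalue $4m_X^2(1+\epsilon_R)$, where $\epsilon_R>0$ is a free parameter.

Assumption (ii) holds. A physical fluctuation is orthogonal to the gauge orbit, so transforming it to the gauge in which $\vec f_{1,2}$ are fixed cannot reduce its norm. In that gauge the $\lambda_1$ and $\lambda_3$ terms show that every singlet scalar has squared mass at least $\lambda_3w_0^2\ge2m_X^2$.

The resonance decays to the four real components of $\eta$. This gives
\begin{equation}
D=\frac{1}{\epsilon_R-\epsilon-i\gamma},\qquad \gamma=\frac{\kappa^2w_0^2n_w^2}{32\pi m_X^2}.
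\end{equation}
Near resonance, mixing with the other states through $\Gamma$ moves the pole by less than $10^{-5}$. The thermal average $\langle\eta^\dagger\eta\rangle=T^2/6$ changes $w^2$ by a fraction of at most $\kappa/(12x^2)<2\times10^{-5}$. Both effects are negligible, because $\gamma\simeq10^{-3}$. Since $\eta$ has no $SU(2)_N$ charge, there is no interference with the regular amplitude, and $\sigma\ge\sigma_s$.

Define $p,r,b>0$ by $(p-ir)^2=\epsilon_R-a^2/4-i\gamma$ and $b=r+a/2$. Then
\begin{equation}
A=\frac{8apr\beta}{[(\beta-p)^2+b^2][(\beta+p)^2+(r-a/2)^2]} .
\end{equation}
Replacing $(r-a/2)^2$ by the larger $b^2$, we have $A\,d\beta\ge2\pi a\,(r/b)\,L\,d\epsilon$, where
\begin{equation}
L\,d\epsilon=\frac{(2pb/\pi)\,d\epsilon}{(\epsilon-p^2+b^2)^2+4p^2b^2}
=\frac b\pi\left[\frac1{(\beta-p)^2+b^2}-\frac1{(\beta+p)^2+b^2}\right]d\beta .
\end{equation}
The second form shows that $\int_0^\infty L\,d\epsilon=\tau\equiv(2/\pi)\arctan(p/b)$ and $\int_0^\infty\beta L\,d\epsilon=p$. Jensen's inequality then gives
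\begin{equation}
\int_0^\infty d\epsilon\,L\,\erfc(6\beta)\ge\tau\,\erfc(6p/\tau).
\label{early}
\end{equation}

We will count only the annihilation between $x=36$ and $x_2=m_X/(20~{\rm GeV})$, so that nothing depends on kinetic equilibrium at lower temperatures. If $G$ is the denominator in the first form of $L$, then
\[
(\epsilon+4b^2)G-4b^2(p^2+b^2)^2=\epsilon(\epsilon-p^2+3b^2)^2\ge0 .
\]
Thus $1/G\le(1+\epsilon/4b^2)/(p^2+b^2)^2$. Using $\int_0^\infty dt\,\erfc\sqrt t=1/2$ and $\int_0^\infty dt\,t\,\erfc\sqrt t=3/8$, the part to be discarded obeys
\begin{equation}
\int_0^\infty d\epsilon\,L\,\erfc(\beta\sqrt{x_2})\le\frac{pb}{\pi(p^2+b^2)^2x_2}\left(1+\frac{3}{16b^2x_2}\right).
\label{late}
\end{equation}

Choose $p=0.05$ and $b=0.0125$. This corresponds to $\epsilon_R\simeq0.0024$ and to the values of $\kappa$ in the table, with $r/b=0.8806$ in Case A and $0.7016$ in Case B. We have $\tau=0.8440$, and the right side of Eq.~(\ref{early}) exceeds 0.519.

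Suppose that $y(\infty)\ge1$, so that $y\ge1$ at all times. For $m_X\le33$ TeV and $36\le x\le x_2$, we have $y_{eq}<0.03$ and $\sqrt{g_*}>9$. Therefore $\Lambda^2(1-y_{eq}^2/y^2)>(112~{\rm TeV})^2$ on this interval. With $m_X$ in TeV, Eqs.~(\ref{boltz}), (\ref{J}), (\ref{early}), and (\ref{late}) give
\begin{equation}
\frac1{y(\infty)}>\frac{C}{m_X^2}\left[0.519-\frac{0.564}{m_X}\left(1+\frac{24}{m_X}\right)\right],\qquad
C=112^2\,\frac{\pi g_N^2q^2}{3}\,\frac rb .
\label{lower}
\end{equation}
In Case A, $C>1156$, and $C$ times the bracket exceeds 56 at $m_X=6$ and 541 at $m_X=23$. In Case B, $C>2303$, and it exceeds 112 at $m_X=6$ and 1127 at $m_X=33$. Each value is greater than $m_X^2$. The difference is concave in $m_X$, so it is positive between the end points as well. This contradicts the supposition, and hence $y(\infty)<1$ throughout these ranges.

Now raise $\epsilon_R$ to $1/2$ at fixed $\kappa$. Splitting the integral in Eq.~(\ref{W}) at $\epsilon=1/4$ gives $W<16\gamma/(50\pi)+\erfc(2.5)<10^{-3}$. Then $y(\infty)\le1$ would require $m_X<3.4$ TeV, so for our masses $y(\infty)>1$. By continuity, some intermediate $\epsilon_R$ gives exactly the observed abundance, for every mass in the ranges
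\begin{equation}
6~{\rm TeV}\le m_X\le23~{\rm TeV}\quad\mbox{(Case A)},\qquad
6~{\rm TeV}\le m_X\le33~{\rm TeV}\quad\mbox{(Case B)}.
\label{range}
\end{equation}
The upper ends are within a factor of 1.6 of the corresponding limits, 35.4 and 50.5 TeV. The price is a coincidence between the scalar mass and $2m_X$, which by Eq.~(\ref{W}) must hold to about one percent at the upper ends.

It remains to check kinetic equilibrium for $T\ge20$ GeV. Exchange of the resonance generates the interaction $\frac12\lambda_XX_1^2\eta^\dagger\eta$, with
\begin{equation}
|\lambda_X|\,(1+\epsilon_R)=\frac{\kappa g_N^2w_0^2}{8m_X^2}=0.053~({\rm A}),\quad0.074~({\rm B}).
\end{equation}
For scattering on each of $W^\pm$, the squared amplitude summed over $W$ polarizations is $\lambda_X^2(t^2-4m_W^2t+12m_W^4)/(t-m_H^2)^2>0.97\lambda_X^2$, where $t\le0$ is the squared momentum transfer and $m_H=125$ GeV. The momentum relaxation rate~\cite{ghk} is therefore at least
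\begin{equation}
\frac{1.94\lambda_X^2}{48\pi m_X^3T}\int\frac{d^3k}{(2\pi)^3}\frac{k^3}{E}e^{-E/T}
=\frac{1.94\lambda_X^2T^2}{12\pi^3m_X^3}\left(m_W^2+3m_WT+3T^2\right)e^{-m_W/T}.
\end{equation}
At $T=20$ GeV this is more than 50 times the Hubble rate for all the parameters used above, and the ratio grows with $T$.

\head{Direct search and LHC phenomenology}
The same interaction dominates spin-independent scattering on nucleons. With the Higgs--nucleon form factor $f_N\simeq0.3$,
\begin{equation}
\sigma_0=\frac{\lambda_X^2f_N^2m_p^4}{4\pi m_H^4m_X^2}<1.4\times10^{-48}~{\rm cm}^2\left(\frac{6~{\rm TeV}}{m_X}\right)^2 .
\end{equation}
This is below even the strongest point of the LZ limit, $2.2\times10^{-48}$ cm$^2$ at 40 GeV~\cite{lz}. Exchange of $h$, evaluated from Eqs.~(37) and (38) of Ref.~\cite{bdmw}, gives by itself only about $10^{-53}$ cm$^2$ at 6 TeV.

In both cases $m_{Z'}=\sqrt5\,m_X>13$ TeV, and the exotic fermions are heavier than 7 TeV. These solutions satisfy the present LHC limits~\cite{lhc}. The relic abundance of $X_1$ thus does not imply a $Z'$ within reach of the LHC.

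Gamma rays from annihilation to $WW$, $ZZ$, and Higgs pairs offer a better test. At the upper ends of Eq.~(\ref{range}), Eq.~(\ref{sigs}) gives a present-day $\sigma v_{rel}$ of at most $6\times10^{-26}$ cm$^3$/s. For comparison, the H.E.S.S. limit in the $WW$ channel for an Einasto halo reaches $3.7\times10^{-26}$ cm$^3$/s at 1.5 TeV and weakens at higher masses~\cite{hess}. We have not attempted a detailed comparison, which depends on the halo profile.

\head{Conclusion}
The limit of about 1 TeV on the $SU(2)_N$ dark-matter vector boson applies only when $s$-channel exchange of the singlet scalars is negligible. With no new fields and with perturbative couplings, the observed abundance is obtained for all masses from 6 to 33 TeV. The possible gain from resonances is limited by Eq.~(\ref{bode}), which gives $m_X<60$ TeV for any Higgs potential consistent with (i) to (iii). Under these assumptions the largest possible mass of $X_1$ lies between 33 and 60 TeV. We have not determined where in this interval it falls.

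\head{Addendum}
Equation~(\ref{bode}) uses nothing specific to $SU(2)_N$. It applies to the scalar $s$ channel of any self-conjugate gauge boson with coupling $g$ and generator $T$, with $q^2=\langle\varphi\rangle^TT^4\langle\varphi\rangle/\langle\varphi\rangle^TT^2\langle\varphi\rangle$. For the same $g_*$, scalar resonances raise the mass limit by at most $125\,gq$ TeV. Coannihilation, long-range forces, and late entropy production are outside its scope.

The inequality cannot be strengthened using the spectral representation alone. Given any $A(\beta)$ which saturates it, define for $\im\beta>0$
\begin{equation}
\ln{\cal S}(\beta)=\frac1{2\pi i}\int_{-\infty}^\infty dt\,\frac{\ln[1-A(|t|)]}{t-\beta}.
\end{equation}
Then $|{\cal S}|<1$, with boundary value $|{\cal S}|^2=1-A$. The function $a\beta D=i(1-{\cal S})/(1+{\cal S})$ has positive imaginary part and behaves as $-a/\beta$ for $\beta\to i\infty$. By the Herglotz representation it equals $a\int d\rho(t)/(t-\beta)$, where $\rho$ is positive with unit weight, and is even because $A(|t|)$ is. Thus $D=\int d\rho(t)/(t^2-\epsilon)$ is a propagator of K\"all\'en--Lehmann form which produces the given $A$.

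\begin{thebibliography}{99}
\bibitem{dm} J. L. Diaz-Cruz and E. Ma, Phys. Lett. B {\bf 695}, 264 (2011), arXiv:1007.2631.
\bibitem{lr} D. London and J. L. Rosner, Phys. Rev. D {\bf 34}, 1530 (1986).
\bibitem{bdmw} S. Bhattacharya, J. L. Diaz-Cruz, E. Ma, and D. Wegman, arXiv:1107.2093.
\bibitem{bbpc} B. Barman, S. Bhattacharya, S. K. Patra, and J. Chakrabortty, arXiv:1704.04945.
\bibitem{bjt} K. S. Babu, S. Jana, and A. Thapa, arXiv:2112.12771.
\bibitem{lhc} ATLAS Collaboration, arXiv:2607.28334; CMS Collaboration, arXiv:2612.24851.
\bibitem{gs} K. Griest and D. Seckel, Phys. Rev. D {\bf 43}, 3191 (1991).
\bibitem{gg} P. Gondolo and G. Gelmini, Nucl. Phys. B {\bf 360}, 145 (1991).
\bibitem{hidden} T. Hambye, JHEP {\bf 01}, 028 (2009); P.-H. Gu, H.-J. He, U. Sarkar, and X. Zhang, arXiv:0906.0442.
\bibitem{dg} M. Duch and B. Grzadkowski, arXiv:1705.10777.
\bibitem{gk} K. Griest and M. Kamionkowski, Phys. Rev. Lett. {\bf 64}, 615 (1990).
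\bibitem{bp} I. Baldes and K. Petraki, arXiv:1703.00478; see also M. M. Flores and K. Petraki, arXiv:2405.02222.
\bibitem{bf} H. W. Bode, {\it Network Analysis and Feedback Amplifier Design} (Van Nostrand, 1945); R. M. Fano, J. Franklin Inst. {\bf 249}, 57 (1950).
\bibitem{ghw} J. F. Gunion, H. E. Haber, and J. Wudka, Phys. Rev. D {\bf 43}, 904 (1991).
\bibitem{planck} Planck Collaboration, Astron. Astrophys. {\bf 641}, A6 (2020).
\bibitem{ghk} P. Gondolo, J. Hisano, and K. Kadota, Phys. Rev. D {\bf 86}, 083523 (2012).
\bibitem{lz} LZ Collaboration, Phys. Rev. Lett. {\bf 135}, 011802 (2025).
\bibitem{hess} H.E.S.S. Collaboration, Phys. Rev. Lett. {\bf 129}, 111101 (2022).
\end{thebibliography}

\end{document}
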